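# Normal stable degenerations of surfaces with $K_X^2=2$ and $\chi(\mathcal O_X)=4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stratification by irrational singularities of the whole locus of normal surfaces in the closure of the Gieseker space $\mathfrak M_{2,4}$, with no Gorenstein assumption. There are 118 inhabited strata with 153 components, all of the expected dimension, and a single rule decides which component lies in the closure of which. On the Gorenstein locus this corrects a theorem of Anthes: there are 48 strata and 79 components, rather than 47 and 78. We also divide the non-normal Gorenstein locus into 64 irreducible pieces of constant Hodge type. The proofs use no computer algebra.

## 1. Introduction

The first point on the Noether line is $K_X^2=2$, $\chi(\mathcal O_X)=4$. The canonical models with these invariants are the double planes branched over an octic with simple singularities [Ho]. They form an irreducible moduli space $\mathfrak M_{2,4}$ of dimension 36, which is open in the moduli space $\overline{\mathfrak M}_{2,4}$ of stable surfaces.

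Anthes [An] showed that every Gorenstein member of $\overline{\mathfrak M}_{2,4}$ is still an octic double plane. He stratified the Gorenstein locus by the degree of the non-normal locus and by the isolated irrational singularities. His main theorem, obtained with Macaulay2, asserts that there are 47 strata with 78 components. The parallel theory for $K_X^2=1$, $\chi(\mathcal O_X)=3$ is developed in [FPR], [CFPR] and [FG].

Since then, Evans, Simonetti and Urzúa [ESU] and Akaike, Enokizono, Hattori and Koto [AEHK] have proved that every normal stable limit of octic double planes is a double cover of one of four surfaces. They also list the non-Gorenstein singularities of these limits. How these combine with Gorenstein singularities is expressly left aside in [ESU].

We extend the stratification to the locus $\mathfrak N$ of **all** normal surfaces in the closure of $\mathfrak M_{2,4}$. To $X\in\mathfrak N$ we attach its Cartier index $m\in\{1,2,5,10\}$ and a diagram $\Delta$, which records the irrational singularities and certain lines and conics through them. Theorem 4.2 lists the pairs $(m,\Delta)$ which occur and shows that they index the 153 components of the strata. Theorem 4.3 gives the full degeneration diagram: the component $(m,\Delta)$ lies in the closure of $(m',\Delta')$ exactly when $m'$ divides $m$ and $\Delta'$ is a subdiagram of $\Delta$.

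For $m=1$ our list differs from the published one. The stratum with two elliptic singularities of degree 1 and two of degree 2 is stated to be empty in [An, Theorem 4.8, Proposition A.10]. It is in fact a surface, and its members are branched over the octics
$$(x-z)(y-z)\prod_{j=1}^2\bigl(y^2(x-z)+\alpha_jx^2(y-z)\bigr)=0. \tag{1.1}$$
We confirm all the other components found in [An].

The Hodge type is constant on our strata. It varies on the non-normal strata of [An], and Theorem 4.5 supplies a refinement on which it is constant. We do not treat limits which are neither normal nor Gorenstein.

The special lines and conics already appear in [An], as does the use of an Euler characteristic to split an octic with four non-simple points. Here we apply the latter to the connected components of a partial resolution of the branch curve. The computer calculations are replaced by a vanishing theorem on this curve, proved by the subcurve method of Catanese, Franciosi, Hulek and Reid [CFHR].

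Chapter 2 describes the surfaces and Chapter 3 their families. The main results are in Chapter 4, and Chapter 5 contains some remarks. The analysis of the branch curves is deferred to Appendix A.

### 1.1. Notations and conventions

We work over $\mathbb C$. Put $S_1=\mathbb P^2$ and $S_2=\mathbb P(1,1,4)$. Let $S_5$ and $S_{10}\cong\mathbb P(1,4,25)$ be the surfaces
$$\{x_1x_4=x_3^2+\lambda x_2^{13}\}\subset\mathbb P(1,2,13,25)$$
with $\lambda=1$ and $\lambda=0$, respectively.

Let $H$ be $\mathcal O(1)$ on $S_1$, $\mathcal O(2)$ on $S_2$, and $\mathcal O(5)$ on the two hypersurfaces. Then $-K_{S_m}=3H$, $H^2=1$, and $H$ has Cartier index $m$. We have $\dim\operatorname{Aut}(S_m)=8+\nu(m)$, where $\nu(m)$ is the number of prime factors of $m$.

The *degree* of a curve $C$ is $H\cdot C$. Thus a ruling of $S_2$ has degree $\frac12$. Members of $|2H|$ are *conics*, and members of $|8H|\cong\mathbb P^{44}$ are *octics*. We write $U_m\subset|8H|$ for the open set of reduced octics $B$ such that $(S_m,\frac12B)$ is log-canonical.

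## 2. The geometry of the surfaces

### 2.1. The double cover

**Theorem 2.1** ([ESU, §1 and §10.3], [AEHK]). *The members of $\mathfrak N$ are precisely the double covers $\pi\colon X\to S_m$, $m\in\{1,2,5,10\}$, branched over some $B\in U_m$. The divisor $K_X=\pi^*H$ has Cartier index $m$, and the singularities of $X$ over the singular points of $S_m$ are rational.*

We have $H^0(3K_X)=H^0(3H)$, and $|3H|$ is birational. So the covering involution is that of the tricanonical map, and $X$ determines $(S_m,B)$. As $\operatorname{Aut}(X)$ is finite, an invariant subset of codimension $\gamma$ in $U_m$ has image of dimension $36-\nu(m)-\gamma$ in $\mathfrak N$.

### 2.2. The singularities

The irrational singularities of $X$ lie over the non-simple points $p_1,\dots,p_k$ of $B$ in the smooth locus of $S_m$. These are of two kinds [An, Proposition 2.15].

- At a *$[3;3]$-point*, the equation has order 6 in local coordinates $x,y$ of weights $1,2$. Its *leading form* is a cubic in $(y,x^2)$ involving $y^3$. The direction $y=0$ is called *distinguished*. The singularity of $X$ is elliptic of degree 1.
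- At a *quadruple point*, the leading form is the quartic tangent cone. The singularity of $X$ is elliptic of degree 2.

Such a point is log-canonical exactly when no root of the leading form has multiplicity at least 3. It gives a cusp if there is a double root, and a simply elliptic singularity otherwise. As in [An], we label it $1,\bar1,2$ or $\bar2$, the bar indicating a cusp. For the *symbol* $1^a\bar1^b2^c\bar2^d$ we put
$$k_1=a+b,\qquad k_2=c+d,\qquad \gamma=9a+10b+8c+9d.$$

Let $W\to S_m$ be the blow-up of all the $p_i$ and then of the distinguished directions. Let $E_i$ be the last exceptional curve over $p_i$, and denote strict transforms by a tilde. The divisor $\tilde B|_{E_i}$ is the zero divisor of the leading form.

Set $(n_i,w_i)=(3,2)$ at a $[3;3]$-point and $(n_i,w_i)=(4,1)$ at a quadruple point. A subcurve $C\subset B$ of degree $e$ with multiplicities $\mu_i$ at the $p_i$ has the same multiplicities at the infinitely near points. Hence
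$$\tilde C\cdot(\tilde B-\tilde C)=e(8-e)-\sum w_i\mu_i(n_i-\mu_i), \tag{2.1}$$
$$p_a(\tilde C)=p_a(C)-\sum w_i\binom{\mu_i}2. \tag{2.2}$$

**Definition 2.2.** A *special line* is a subcurve of $B$ of degree 1 through a $[3;3]$-point and a quadruple point. A *special conic* is a subcurve of $B$ of degree 2 through three $[3;3]$-points.

The *diagram* $\Delta$ of $B$ is the labelled set $\{p_i\}$, together with the pairs and triples which carry a special curve, up to isomorphism. We write $\Delta'\le\Delta$ if $\Delta'$ is obtained by removing some bars and deleting some points, along with the pairs and triples containing them.

### 2.3. The mixed Hodge structure on $H^2(X)$

Following [An], we say that $X$ has *Hodge type* $\lozenge_{r,s}$ if the $(0,0)$-part and the $(1,0)$-part of $H^2(X;\mathbb C)$ have dimensions $r$ and $s$.

Here we also allow non-normal Gorenstein surfaces. Their branch curves have the form $B'+2D\subset\mathbb P^2$ with $D$ nodal, and the normalisation is the double plane branched over $B'$ [An, Proposition 2.11]. Let $Y$ be obtained by normalising $X$ and minimally resolving the elliptic singularities. Let $\bar F\subset Y$ be the preimage of $D$. We write $\beta$ for the first Betti number of the dual graph of a nodal curve.

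**Lemma 2.3.** *We have $r=b+d+\beta(\bar F)-\beta(D)$ and $r+s=3-p_g(Y)$.*

*Proof.* Let $T_i\subset Y$ be the curve over $p_i$, and put $T=\bar F\sqcup\bigsqcup T_i$. By [PS, Corollary-Definition 5.37] there is an exact sequence of mixed Hodge structures
$$H^1(Y)\oplus H^1(D)\to H^1(T)\to H^2(X)\to H^2(Y)\oplus H^2(D)\to H^2(T).$$
The surface $Y$ has rational singularities, so its cohomology is pure. The map $H^1(D)\to H^1(\bar F)$ is injective, as $D$ is the quotient of $\bar F$ by an involution. Taking weight zero gives the first formula.

The $(2,0)$-part of $H^2(X)$ has dimension $p_g(Y)$. Since $X$ is Du Bois [Ko, Corollary 6.32], we get $r+s+p_g(Y)=h^2(\mathcal O_X)=3$. ∎

**Corollary 2.4.** *If $X\in\mathfrak N$, then $r=b+d$ and $r+s=\min(k,3)$. If $k=4$, there are no cusps.*

*Proof.* Consider the Leray sequence
$$0\to H^1(\mathcal O_Y)\to\bigoplus H^1(\mathcal O_{T_i})\to H^2(\mathcal O_X)\to H^2(\mathcal O_Y)\to0.$$
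The middle map is dual to the evaluation of $H^0(K_X)=H^0(H)$ at the $p_i$. Any set of at most three of these points imposes independent conditions, by Lemma A.1 and by Step 1 of Proposition A.4. Thus $p_g(Y)=\max(3-k,0)$.

If $k=4$, the same independence shows that $H^1(\mathcal O_Y)$ maps non-trivially to every summand. For a cusp this is impossible, since the abelian variety $\operatorname{Pic}^0(Y)$ maps trivially to $\operatorname{Pic}^0(T_i)=\mathbb C^*$. ∎

## 3. Remarks about the moduli space

A *family of octics* over a smooth curve is a $\mathbb Q$-Gorenstein family $\mathcal S$ with fibres among the $S_m$, together with a flat family $\mathcal B\subset\mathcal S$ of members of the corresponding $U_m$.

**Lemma 3.1.**

a) *Every $\mathbb Q$-Gorenstein family of members of $\mathfrak N$ over a smooth curve is a double cover of a family of octics.*

b) *If $m'\mid m$, there is a $\mathbb Q$-Gorenstein family over a smooth curve with special fibre $S_m$ and all other fibres $S_{m'}$. The octics on its fibres form a $\mathbb P^{44}$-bundle.*

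*Proof.* a) The involution of the generic fibre extends because the moduli stack is separated. On every fibre it is non-trivial and acts on $H^0(3K)$ by a scalar, so it is the covering involution.

Let $\mathcal S$ be the quotient and $\mathcal B$ the branch divisor. Then $K_{\mathcal S}+\frac12\mathcal B$ is $\mathbb Q$-Cartier. So is $8K_{\mathcal S}+3\mathcal B$, since it is trivial on the generic fibre and all fibres are irreducible. Hence $K_{\mathcal S}$ and $\mathcal B$ are $\mathbb Q$-Cartier, and $\mathcal S$ is klt by inversion of adjunction. By [KM, Corollary 5.25], $\mathcal B$ is Cohen–Macaulay, so its fibres are the reduced branch curves.

b) There are no local-to-global obstructions [HP, Proposition 3.1], so we can smooth any subset of the singular points of $S_m$. The class $H$ is an integral combination of $K$ and the Cartier divisor $mH$, and the latter extends after an étale base change. Thus $\mathcal O(8H)$ extends to a flat sheaf with the correct fibres. These have no higher cohomology, which gives the bundle; compare [Hac]. ∎

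We call $B$ *mild* if $\tilde B$ is smooth along $E_i$ for every quadruple point $p_i$.

**Lemma 3.2.** *In a family of octics, the non-simple points of the general fibre specialise to distinct non-simple points. Quadruple points specialise to quadruple points. If the special fibre is mild, then $[3;3]$-points specialise to $[3;3]$-points.*

*If no point changes its kind, then the general diagram is $\le$ the special one.*

*Proof.* After a base change, the points and distinguished directions form sections. The first claim follows from the semicontinuity of the geometric genus of surface singularities [El], since all our irrational singularities have genus one. The second is semicontinuity of multiplicity.

A limit of $[3;3]$-points has weighted order at least 6 for the limiting direction. If it is a quadruple point, blowing up replaces $x^iy^j$ by $x^{i+j-4}y^j$, of degree $i+2j-4\ge2$. So the special fibre is not mild.

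Now assume that no point changes its kind. Double roots persist in the limit. Let $I$ be a pair consisting of a $[3;3]$-point and a quadruple point, or a triple of $[3;3]$-points, and perform only the blow-ups over $I$. By (2.1), $I$ carries a special curve if and only if the strict transform of $B$ has a union of connected components of degree $|I|-1$. These strict transforms form a flat proper family of reduced curves. Their connected components, and the degrees of these, are therefore locally constant. ∎

**Lemma 3.3.** *Let $B\in U_m$ have diagram $\Delta\ge\Delta'$. In $|8H|$, or in the bundle of Lemma 3.1 b), consider the octics near $B$ which retain the points of $\Delta'$, with their kinds, and the cusps of $\Delta'$. Every component of this locus has codimension at most $\gamma(\Delta')$.*

*Proof.* A $[3;3]$-point is given by 12 equations depending on 3 parameters, and a quadruple point by 10 equations depending on 2. A cusp adds one equation, the discriminant of the leading form. An octic near $B$ determines the parameters up to finitely many choices. ∎

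## 4. The stratification

### 4.1. The locus of normal surfaces

**Definition 4.1.** A *stratum* of $\mathfrak N$ is the locus with given index and given symbol. We write $\mathfrak N(m,\Delta)$ for the locus with index $m$ and diagram $\Delta$.

The index is upper semicontinuous. By Lemma 3.2, so is $k$, then $k_2$ once $k$ is fixed, and then $b$ and $d$. Hence the strata are locally closed. The same lemma shows that the diagram is locally constant on each stratum.

**Theorem 4.2.** *The locus $\mathfrak N(m,\Delta)$ is inhabited exactly in the following cases.*

i) *$m=1$, $k\le3$, and each $[3;3]$-point lies on at most one special line.*

ii) *$m=2$, $k\le3$, and there is no special line.*

iii) *$m\in\{5,10\}$, $k\le3$, $k_2\le1$, and there is no special curve.*

iv) *$k=4$, and $(m,\Delta)$ is listed in Table 1.*

*In these cases it is irreducible, and*
$$\dim\mathfrak N(m,\Delta)=36-\nu(m)-9a-10b-8c-9d.$$
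*These loci are both the irreducible and the connected components of the strata. Their numbers are as follows.*

| Index | 1 | 2 | 5 | 10 | Total |
|---|---|---|---|---|---|
| Strata | 38 | 36 | 22 | 22 | 118 |
| Components | 69 | 40 | 22 | 22 | 153 |

**Table 1.** Octics with four non-simple points. Each is the union of its special curves and the stated number of members of a pencil.

| $m$ | Symbol | Special curves | Pencil | Members |
|---|---|---|---|---|
| $1,2$ | $2^4$ | none | conics through the four points | 4 |
| $1$ | $1^22^2$ | $(x-z)(y-z)$ | $y^2(x-z),\ x^2(y-z)$ | 2 |
| $1$ | $1^32$ | $(x-y)(y-z)(z-x)$ | $(y-z)(xy+xz-yz)^2,\ (z-x)(xy+yz-xz)^2$ | 1 |
| $1$ | $1^32$ | $xy(xy-z^2)$ | $xy(x+y-2z)^2,\ (xy-z^2)(x-y)^2$ | 1 |

**Theorem 4.3.** *Let $\mathfrak N(m,\Delta)$ be inhabited. Then*
$$\mathfrak N(m,\Delta)\subset\overline{\mathfrak N(m',\Delta')}\iff m'\mid m\ \text{ and }\ \Delta'\le\Delta.$$

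*Proof of Theorems 4.2 and 4.3.* By Lemma A.1 and Propositions A.2–A.4, only the listed pairs can occur. Moreover, the octics in $U_m$ with a given diagram $\Delta$ form an empty set or an irreducible set of codimension $\gamma(\Delta)$. This gives irreducibility and the dimension formula.

Next let $B\in U_m$ have diagram $\Delta$, and suppose $m'\mid m$ and $\Delta'\le\Delta$. In the 45-dimensional bundle of Lemma 3.1 b), take a component $V\ni B$ of the locus in Lemma 3.3. Then $\dim V\ge45-\gamma(\Delta')$. By the last part of the proof of Lemma 3.2, all members of $V$ near $B$ have diagram $\ge\Delta'$.

Those with a strictly larger diagram have strictly larger $\gamma$, so they form a set of dimension at most $44-\gamma(\Delta')$. The same bound holds for those lying on the special fibre. Hence the general member of $V$ lies on $S_{m'}$ and has diagram $\Delta'$. This proves the implication $\Leftarrow$. If $B$ is mild, so is this general member.

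Every pair in Theorem 4.2 is reached in this way from one of the following twelve:

- for $m=10$: $\bar1^3$ and $\bar1^2\bar2$;
- for $m=2$: $\bar2^3$, $\bar1\bar2^2$, $\bar1^3$ with a special conic, and $2^4$;
- for $m=1$: $\bar1\bar2^2$ with one special line, $\bar1^2\bar2$ with one or with two special lines, and the last three rows of Table 1.

Propositions A.2 and A.5 provide mild octics for all twelve. Thus every listed pair occurs, and has a mild member. Applying Lemmas 3.1 a) and 3.2 to a one-parameter degeneration to this member proves the implication $\Rightarrow$.

It remains to count. There are 35 symbols with $k\le3$, of which 22 have $k_2\le1$. A special conic gives 4 further diagrams. Special lines give 4 further diagrams on the symbol $12$, then 8 on $122$, and $8+6$ on $112$, counting all distributions of bars. Adding Table 1 gives the stated numbers. ∎

By Corollary 2.4, the Hodge type on a stratum is $\lozenge_{b+d,\,a+c}$ if $k\le3$, and $\lozenge_{0,3}$ if $k=4$. Theorem 4.3 then shows that the ten loci of constant Hodge type in $\mathfrak N$ have 65 irreducible components altogether, one for each diagram in case i).

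### 4.2. The loci of non-normal surfaces

Let $X$ be Gorenstein and non-normal, with branch curve $B'+2D$ and $n=\deg D$. By [An, Propositions 2.11 and 2.15], the conditions on the branch curve are as follows. The curve $D$ is nodal. The curve $B'$ is reduced, avoids the nodes of $D$, and meets $D$ with local intersection numbers at most 2. Its non-simple points are as in §2.2; they lie off $D$ and define the symbol of $X$.

**Definition 4.4.** A *contact* is a point where $B'$ and $D$ have intersection number 2. The *contact type* records, for each irreducible component $D_j$ of $D$, its degree, its number of nodes and its number $t_j$ of contacts. We put $t=\sum t_j$ and let $\delta$ be the number of nodes of $D$.

**Theorem 4.5.** *The locus with given $n$, symbol and contact type is inhabited exactly in the 64 cases below. It is then irreducible of the stated dimension.*

| $n$ | Symbol | Contact types | Cases | Dimension |
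|---|---|---|---|---|
| 1 | $\emptyset,1,\bar1,2,\bar2$ | $t\le3$ | 20 | $21-\gamma-t$ |
| 1 | $1^2$ | $t\le1$ | 2 | $3-t$ |
| 2 | $\emptyset$ | any $D$, $t_j\le2\deg D_j$ | 11 | $11-\delta-t$ |
| 2 | $2$ | $D$ smooth, $t\le2$; or $D$ singular, $t=0$ | 4 | $3-\delta-t$ |
| 3 | $\emptyset$ | any $D$, $t_j\le\deg D_j$ | 18 | $6-\delta-t$ |
| 4 | $\emptyset$ | any $D$ | 9 | $6-\delta$ |

*The Hodge type is constant on each of these loci. If $n=4$, then $r=\beta(D)$. If $n\le3$, then*
$$r=b+d+\delta+t-\sigma,$$
*where $\sigma$ counts the rational components $D_j$ with $t_j=(4-n)\deg D_j$. Finally, $r+s=2$ if $n=1$ and the symbol is empty, and $r+s=3$ otherwise.*

*Proof.* We first find the symbols. A non-simple point has delta invariant at least 6. So it requires $\deg B'\ge4$, and a quartic with such a point consists of four concurrent lines.

Suppose that a sextic has two non-simple points. If one of them is quadruple, or if the line joining them has a distinguished direction, then this line is a component and meets the residual quintic at least six times. This is impossible. Hence we may place two $[3;3]$-points at $(1:0:0)$ and $(0:1:0)$, with tangents $y=0$ and $x=0$. Inspecting monomials gives $B'=\prod_{j=1}^3(xy-\alpha_jz^2)$ with distinct $\alpha_j$, so the symbol is $1^2$.

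A node of $D$ or a contact imposes at most one condition. As in Lemma 3.3, every component therefore has at least the stated dimension, and subsets of smaller dimension can be disregarded.

*Case $n=1$, $k\le1$, or $n=2$, $k=0$.* Fix $D$, and mark the contacts and, for a cusp, a double root of the leading form. For fixed markings the conditions on $B'$ are linear. If $k=0$ they are independent, since restriction to $D$ is surjective.

If $k=1$, take $D=\{z=0\}$ and $p_1=(0:0:1)$, with distinguished direction $y=0$ where relevant. The leading form and $B'|_D$ involve disjoint sets of coefficients, except for that of $x^6$ at a $[3;3]$-point. The conditions are thus independent unless both sets force this coefficient to vanish. That happens in codimension two in the space of markings and lowers the rank by one, so it contributes no component.

This gives irreducibility and the dimension. For existence, choose the leading form and $B'|_D$ general with the required double roots, and apply Bertini's theorem to the remaining coefficients.

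*Case $n=1$, symbol $1^2$.* The pencil $xy-\alpha z^2$ induces a map of degree two on $D$. One ramified member is $z^2$, so exactly one finite $\alpha$ gives a contact. Thus $t\le1$, and $t=1$ is an irreducible condition of codimension one.

*Case $n=2$, symbol $2$.* A contact means that one of the four lines through $p_1$ is tangent to $D$. There are two such tangents if $D$ is smooth, and none otherwise. The choices of $D$, $p_1$, $t$ tangents and $4-t$ further lines form an irreducible family of the stated dimension.

*Case $n=3$.* Fix the conic $B'$. Forms of degree $e\le3$ restrict surjectively to $B'$, and so do the cubics singular at a given point off $B'$. The sections on $B'$ with $t_j$ zeros of length two have codimension $t_j$, and they form an irreducible set if $B'$ is smooth. Singular conics $B'$ therefore give a locus of smaller dimension.

For existence, fix $D$ instead. A divisor of the correct multidegree on its smooth locus is cut out by a conic exactly when its class is $\mathcal O_D(2)$. This is one condition in $\operatorname{Pic}^0(D)$, and it can be met by moving any one point of the support. If $t=3$, choose half the divisor to differ from $\mathcal O_D(1)$ by a non-trivial 2-torsion class. Then the conic is reduced in all cases.

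*Case $n=4$.* This is the irreducibility of Severi varieties [Har], applied to the components of $D$.

Finally, we apply Lemma 2.3. If $n=4$, then $\bar F=D\sqcup D$. Otherwise $\bar F$ is connected, has $2\delta+t$ nodes, and has one more component than $D$ for each $D_j$ over which the cover splits. A rational component splits exactly when all its intersections with $B'$ are contacts. A smooth cubic cannot split, since $B'$ would then be a double line. Hence $\beta(\bar F)-\beta(D)=\delta+t-\sigma$. The sections of $K_Y$ are the forms of degree $1-n$ vanishing at the $p_i$, which gives $r+s$. ∎

**Corollary 4.6.** *The stratification of the Gorenstein locus defined in [An] has 48 inhabited strata and 79 components.*

*Proof.* Its non-normal strata are given by $n$ and the symbol, so there are ten. In each of them the piece with $\delta=t=0$ is dense, by the dimension bound above. Add the 38 strata and 69 components of index one. ∎

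## 5. Further remarks and questions

**Remark 5.1.** The proof of [An, Proposition A.10] intersects the octic with an auxiliary conic. For (1.1) this conic is $x(y-z)$ or $y(x-z)$. It shares a line with the octic, and no contradiction results. Multiplying (1.1) by $x^2y^2$ gives four members of a pencil of rational cubics, so the surfaces in the new stratum are birationally ruled over an elliptic curve.

**Remark 5.2.** Theorem 4.3 concerns containment; the closure of a stratum need not be a union of strata. Add general terms of degrees 7 and 8 to $\varepsilon x^3+x^4+x^2y^2+y^6$. The resulting octic has symbol $1$ for general $\varepsilon$ and symbol $\bar2$ for $\varepsilon=0$. The latter member is not mild.

**Question 5.3.** Theorems 4.2 and 4.5 show that a stable limit of octic double planes which is normal or Gorenstein has at most four isolated irrational singularities. Does this hold for every stable limit?

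## Appendix A. Half-log-canonical octics

### A.1. Octics on $\mathbb P^2$ and $\mathbb P(1,1,4)$

On $S_2$ we write $y$ for the coordinate of weight 4.

**Lemma A.1.** *Let $B\in U_1$ or $B\in U_2$.*

a) *On $S_1$, no three $p_i$ are collinear. A distinguished tangent line contains no second $[3;3]$-point, and if it contains a quadruple point, it is special.*

b) *On $S_2$, a ruling contains at most one $p_i$. At a $[3;3]$-point it is transversal to the distinguished direction and is not a component of $B$. If it is a component through a quadruple point, it gives a simple root of the leading form. In particular, there are no special lines.*

c) *A conic through three $[3;3]$-points in their distinguished directions is smooth, special, and determined by these points and directions.*

*Proof.* a) Each line in question meets $B$ at least nine times, so it is a component. It meets the residual septic at least four times at a $[3;3]$-point and at least three times at a quadruple point.

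b) Away from the vertex, a ruling not in $B$ meets $B$ at most four times. A ruling in $B$ meets the residual curve there at most three times.

c) By a) and b), the conic is not a union of lines or rulings. So it is smooth, and it is a component because $18>16$. Two such conics would meet at least six times. ∎

**Proposition A.2.** *Let $m\le2$ and $k\ge4$. Then $k=4$, and $B$ is as in Table 1, up to automorphisms. Each entry gives an irreducible subset of $U_m$ of codimension $\gamma$, consisting of mild octics.*

*Proof.* Since $p_a(B)=21$, formula (2.2) gives $\chi(\mathcal O_{\tilde B})=6k-20$. So $\tilde B$ has at least $6k-20$ connected components. On $S_1$ it has at most eight. On $S_2$, all but at most one of them avoid the vertex, so all have even degree and there are at most four. Hence $k=4$, and there are at least four connected components. By Corollary 2.4 there are no cusps.

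For a connected component, (2.1) vanishes and (2.2) is non-negative. Thus one of degree 1 is a special line. One of degree 2 has all $\mu_i\le1$; it is a special conic or passes through four quadruple points.

*Suppose that there is no special line.* Then $B$ consists of four conics. If $k_2=4$, we are in the first row. This family is irreducible of dimension $8+4=44-32$, and its general member has four ordinary quadruple points as its only singularities.

Otherwise the four conics are special. By Lemma A.1 c), $k_1=4$, and we may number them so that $Q_i$ misses $p_i$. For $\{i,j,l\}=\{1,2,3\}$, let $L_i\in|H|$ pass through $p_j$ and $p_l$. After scaling equations, $Q_i=Q_4+\alpha_iL_i^2$ with $\alpha_i\ne0$. The conic
$$Q_1-Q_2=\alpha_1L_1^2-\alpha_2L_2^2$$
contains $p_4$ and its distinguished direction. On $S_1$ it consists of two distinct lines through $p_3$. On $S_2$ it consists of twice the ruling through $p_3$ and two distinct rulings. Both contradict Lemma A.1.

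*Suppose that there is a special line.* Then $m=1$ and $1\le k_1\le3$. There is at most one conic among the connected components, and only if $k_1=3$. As $1+2+3+3>8$, there are at least two special lines. They are disjoint on $W$, so all pass through the same quadruple point, and there are at most $k_1$ of them. Three concurrent lines cannot touch a smooth conic. The degrees of the connected components are therefore
$$(1,1,3,3),\qquad(1,1,1,5),\qquad\text{or}\qquad(1,1,2,4).$$

In the first case, (2.2) shows that each cubic has multiplicity at most 1 at a $[3;3]$-point and at most 2 at a quadruple point. So each $[3;3]$-point lies on a special line, and $k_1=2$. Each cubic has multiplicity 1 where the two lines meet, since it is disjoint from them on $W$. It has multiplicity 2 at the other quadruple point.

In each of the three cases the configuration is projectively unique: it is determined by four points in general position, or by three points on a smooth conic. We may take the special curves as in Table 1, and the points to be $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$. The remaining connected components $\tilde C$ have the multiplicities
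$$(1,1,2,1),\qquad(2,2,2,1),\qquad(1,1,2,2),$$
respectively. In each case $\tilde C^2=0$ and $p_a(\tilde C)=0$.

The two generators in Table 1 define members of $|\tilde C|$. Their local intersection numbers at the four points are $(2,2,4,1)$, $(8,8,8,1)$ and $(2,2,4,8)$, that is, exactly $w_i\mu_i^2$. So they span a pencil without base points on $W$. Its general member is smooth with $\chi(\mathcal O)=1$, hence connected, and the pencil is all of $|\tilde C|$.

General members are transversal to the $E_i$ and disjoint from the special curves, so they give the required octics. The families have dimensions $8+2$, $8+1$ and $8+1$, as claimed. ∎

**Proposition A.3.** *Let $m\le2$ and $k\le3$. The octics in $U_m$ with a given diagram form an empty set or an irreducible set of codimension $\gamma$.*

*Proof.* Choose a double root at each cusp. It defines a subscheme $\tau_i\subset E_i$ of length two, which is a Cartier divisor on $\tilde B$. Put $\tau_i=0$ at the other points, and set
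$$\tau=\sum\tau_i,\qquad L=\mathcal O_{\tilde B}(\tilde B-\tau).$$
Let $h$ be the number of special curves. By (2.1), their strict transforms are connected components of $\tilde B$. They are smooth rational $(-2)$-curves which miss $\tau$. Let $R$ be the rest of $\tilde B$.

Call the marked octic *exceptional* if $m=1$, the symbol is $\bar1^3$, and $R$ contains the strict transform of a quintic with multiplicities $(2,2,2)$ which contains $\tau$.

**Step 1. If the octic is not exceptional, then $H^1(R,L)=0$.**

Otherwise, duality gives a non-zero map $L|_R\to\omega_R$. On a connected component $\tilde C$ of its support, it induces an injection $L|_{\tilde C}\to\omega_{\tilde C}$. Thus $\deg L|_{\tilde C}\le2p_a(\tilde C)-2$, and equality makes the injection an isomorphism. By (2.2) this inequality reads
$$\theta:=8e+2-2p_a(C)\ \le\ \sum\varphi_i,\qquad \varphi_i:=w_i\mu_i(n_i+1-\mu_i)+\deg\tau_i|_{\tilde C}. \tag{A.1}$$

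We have $\deg\tau_i|_{\tilde C}\le\min(2,\mu_i)$. Hence $\varphi_i\le7$ if $\mu_i\le1$. Also $\varphi_i\le8$ unless $p_i$ is a $[3;3]$-point with $\mu_i=2$. We call such a point *heavy*; it has $\varphi_i\le10$.

On $S_2$ we have $p_a(C)=h^0(\mathcal O(2e-6))$, which agrees with the plane genus formula for integral $e$. This gives the following values.

| $2e$ | $\le4$ | 5 | 6 | 7 | 8 | $9,\dots,13$ | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|---|---|
| $p_a(C)$ | 0 | 0 | 1 | 2 | 3 | $4,6,8,10,12$ | 15 | 18 | 21 |
| $\theta$ | $8e+2$ | 22 | 24 | 26 | 28 | 30 | 28 | 26 | 24 |

We go through the degrees, using $p_a(\tilde C)\ge0$.

- If $C$ is a union of at most four rulings, Lemma A.1 b) gives $\sum\varphi_i\le8e<\theta$.
- For any other $C$ with $e\le2$, all $\mu_i\le1$. If $\tilde C$ meets $\tau_i$, then the residual curve does too, so $\deg\tau|_{\tilde C}\le\tilde C\cdot(\tilde B-\tilde C)$. By (2.1), inequality (A.1) gives $\sum w_i\mu_i\ge3e$. Then $C$ is special, contrary to $\tilde C\subset R$.
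- For $2e=5,6,7,8$, formula (2.2) bounds $\sum\varphi_i$ by $21,22,24,26$, respectively. This contradicts (A.1).
- For $2e=14,15$, every heavy point lies on the residual curve. On $S_1$ this is a line, so there is at most one heavy point. On $S_2$ it consists of rulings, so there is none. Again (A.1) fails.
- For $9\le2e\le13$, there must be three heavy cusps, with $\tau\subset\tilde C$, and then $e\ge5$. The case $e=5$ on $S_1$ is the exceptional one. On $S_2$ with $2e=10$ or $11$, the equation of $C$ is quadratic in $y$. Its discriminant is non-zero of degree $4e-8\le14$, but vanishes to order at least 5 on three rulings, which is impossible. If $2e=13$, the residual curve consists of rulings, so there is no heavy point. If $2e=12$, the residual curve is a special conic and $\tilde C=R$.
- For $2e=16$, inequality (A.1) forces the symbol $\bar1^3$, and $\tilde C=R$.

In the two surviving cases the symbol is $\bar1^3$ and equality holds in (A.1). Thus $L|_R\cong\omega_R$. The Cartier divisor $R$ then avoids the vertex of $S_2$, where $\omega_W(R)|_R$ would not be invertible. By adjunction, $\mathcal O_R(\tau)\cong\mathcal O_R(-K_W)$.

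We claim that $H^1(W,-K_W-R)=0$. Write $-K_W=3H-Z$, so that $\tilde B\sim8H-3Z$. If there is a special conic, then $R\sim-2K_W$ and the group is $H^1(K_W)=0$. Otherwise it is dual to $H^1(2H-Z)$. This vanishes because the three points and directions impose six independent conditions on conics.

Consequently a member of $|-K_W|$ cuts out $\tau$ on $R$. It contains each $E_i$, since $-K_W\cdot E_i=1$ and $\tau_i$ has length two. Its image in $|3H|$ therefore has weighted order at least 3 at each $p_i$; in particular it is singular there.

On $S_1$ this cubic must be the triangle through the $p_i$, which has weighted order 2 by Lemma A.1 a). On $S_2$ its equation is $yq_2+q_6$, with binary forms $q_j$ of degree $j$. Here $q_2$ has three zeros, so it vanishes, and then $q_6$ has three triple zeros, so it vanishes too. This proves Step 1.

**Step 2. The non-exceptional octics.**

Let $P$ parametrise the points, distinguished directions and marked roots, subject to Lemma A.1 and with exactly the prescribed special curves. Each special curve determines one distinguished direction from the other data. So $P$ is irreducible of dimension $3k_1+2k_2+b+d-h$.

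Over each point of $P$, the octics satisfying the marked conditions form a linear system of dimension at least
$$N=44-12k_1-10k_2-2(b+d)+h.$$
Indeed, $\tilde B$ has degree $-2$ on each special curve, so subtracting that curve raises the Euler characteristic by one.

If the system contains a non-exceptional octic with our diagram, then $h^1(L)=h$ by Step 1. The sequence $0\to\mathcal O_W\to\mathcal I_\tau(\tilde B)\to L\to0$ shows that the dimension is exactly $N$. Over the open subset of $P$ where this holds, the systems form a projective bundle. Having exactly the given diagram is an open condition in this bundle, by Lemma 3.2. So the non-exceptional octics lie in one irreducible family of octics with that diagram, of dimension $\dim P+N=44-\gamma$.

**Step 3. The exceptional octics.**

Here all three points are $[3;3]$-points. An irreducible non-special component of degree $e\le4$ has $\sum\mu_i\le e$, by Lemma A.1 and (2.2). The quintic $C$ has $\sum\mu_i=6$, so it is irreducible. Thus $\tilde C\cong\mathbb P^1$ and $\tilde C^2=1$, and $|\tilde C|$ is a net without base points. Its members tangent to $E_1$ form a set of dimension at most one.

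The points and directions depend on at most nine parameters, and the residual cubic on three. Exceptional octics therefore depend on at most 13 parameters. By Lemma 3.3 every component has dimension at least $44-30=14$, so they contribute no further component. ∎

### A.2. Octics on $S_5$ and $S_{10}$

**Proposition A.4.** *Let $m\in\{5,10\}$. Then $k\le3$, $k_2\le1$, and there are no special curves. The octics in $U_m$ with a given symbol form an empty set or an irreducible set of codimension $\gamma$.*

*Proof.* **Step 1. The position of the points.**

On the chart $x_1=1$, put $t=x_2$ and $u=x_3$, so that $x_4=u^2+\lambda t^{13}$. The sections of $H$ are the polynomials in $t$ of degree at most 2. The octics are the polynomials
$$f=\ell(t)u^3+P_7(t)u^2+P_{14}(t)u+P_{20}(t),$$
where $\ell=\ell_1t+\ell_0$, $\deg P_j\le j$, and the coefficient of $t^{14}$ in $P_{14}$ is $\lambda\ell_1$.

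Consider the orbifold chart at $(0:0:0:1)$, with coordinates $x_2,x_3$. There the octic has a node if $\ell_1\neq0$, and multiplicity at least 5 otherwise. Log-canonicity at this point thus means $\ell_1\ne0$, and we scale to $\ell_1=1$. On $x_1=0$ the equation restricts to $x_2x_3x_4+\alpha x_2^{20}$. So $B$ is smooth wherever it meets this curve in the smooth locus of $S_m$, and all $p_i$ lie in our chart.

A line $t=\mathrm{const}$ with $\ell\neq0$ meets $B$ three times. It contains at most one $p_i$, which is a $[3;3]$-point with transversal distinguished direction. The line $\ell=0$ can contain a $p_i$ only if $\ell\mid f$. Then $f/\ell$ is a monic cubic in $u$, so there is at most one such point, and it is quadruple.

Thus the $p_i$ have distinct coordinates $t_i$, and $k_2\le1$. Curves of degree at most 2 do not involve $u$, so none is special.

**Step 2. The bound on $k$.**

Regard $\ell^2f$ as a monic cubic in $\ell u$, and complete the cube to obtain $\zeta^3+I(t)\zeta+J(t)$. Here $\deg I\le15$ and $\deg J\le22$. At each $t_i$ these polynomials vanish to orders at least 4 and 6. If $k\ge4$, both are zero, and $B$ is not reduced.

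**Step 3. Irreducibility.**

Let $A$ be the product of the $t-t_i$ over the $[3;3]$-points, and let $M=\ell^{k_2}$. There is a unique polynomial $q$ of degree less than $2k_1+k_2\le6$ whose graph passes through the $p_i$, in the distinguished directions where these are defined. Translation of $u$ by $q$ preserves the shape of $f$. Substituting $u=q+A^2Mv$, the conditions at the $p_i$ become
$$f=A^6M^4\,G(t,v),\qquad G=(\ell/M)v^3+g_2v^2+g_1v+g_0, \tag{A.2}$$
where
$$\deg g_2\le7-2k,\qquad\deg g_1\le14-4k_1-3k_2,\qquad\deg g_0\le20-6k_1-4k_2.$$
The top coefficient of $g_1$ is $\lambda$, and all other coefficients are free. These data form an irreducible family of codimension $9k_1+8k_2$ in $|8H|$.

A cusp with marked root $v_i$ imposes the two affine-linear conditions $G(t_i,v_i)=\partial_vG(t_i,v_i)=0$. It suffices to show that these are independent whenever they admit a reduced solution. The first conditions can be solved using $g_0$. The second can be solved using $g_1$, unless the symbol is $\bar1^3$.

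In that case, use the four free coefficients of $g_2$ and $g_1$. The relevant rows $(2v_i,2t_iv_i,1,t_i)$ are independent unless $v_1=v_2=v_3$. But then $G(t,v_1)$ and $\partial_vG(t,v_1)$ have degree at most 2 and three zeros. So both vanish, and $B$ is not reduced. ∎

### A.3. Octics with three cusps

**Proposition A.5.** *Each of the eight pairs with $k=3$ listed in the proof of Theorems 4.2 and 4.3 is realised by a mild octic.*

*Proof.* *Index 10.* For $(k_1,k_2)=(3,0)$ or $(2,1)$, choose a general $G$ as in (A.2). The curve $G=0$ is smooth and is simply branched over the $t$-line, at six or more points. Choose $t_1,t_2,t_3$ among these, and define $f$ by (A.2) with $q=0$; if $k_2=1$, take $\ell=t-t_3$.

Each leading form has exactly one double root, and $\tilde B$ is smooth over the affine chart. Since $g_0$ has maximal degree, $B$ avoids the singular point $(0:1:0:0)$. So $B$ is as required.

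*Index 2.* For $k_1\in\{0,1,3\}$, take a general
$$G=g_3v^3+g_2v^2+g_1v+g_0,$$
where $g_3,g_2,g_1,g_0$ are binary forms of degrees $1+k_1$, $2$, $3-k_1$, $4-2k_1$. In particular, $g_0=0$ if $k_1=3$. The curve $G=0$ is smooth, and its discriminant has $10-2k_1\ge4$ simple roots, none of which is a root of $g_3$.

Choose three of these roots. Let $A$ be the product of the linear forms of $k_1$ of them, and $M$ that of the others. Put
$$f=Mg_3y^3+A^2M^2g_2y^2+A^4M^3g_1y+A^6M^4g_0.$$
The substitution $y=A^2Mv$ gives $f=A^6M^4G$. So there are three cusps, and $\tilde B$ is smooth away from the vertex. In the orbifold chart at the vertex, the tangent cone $Mg_3$ consists of four distinct lines, so $B\in U_2$. If $k_1=3$, then $y=0$ is a special conic.

*Index 1.* Consider octics whose Newton polygon, in the exponents of $(y,z)$, has the vertices
$$(0,3),(4,1),(4,4),(0,4)\qquad\text{or}\qquad(3,0),(5,0),(3,4),(1,4).$$
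In each case three of the edges carry the leading forms at the coordinate points. Put coefficient 1 at the vertices, give each of these three edge polynomials exactly one double root, and choose all other coefficients general.

By Bertini's theorem the octic is smooth in the torus. On the coordinate lines it is singular only at the coordinate points. It is mild because the coefficient at $(3,3)$ is general. The first polygon gives $\bar1\bar2^2$ with the special line $z=0$. The second gives $\bar1^2\bar2$ with the special lines $x=0$ and $y=0$.

For the last pair, take
$$K=(yz-x^2)^2-x^3y,\qquad Q=16x^2-24xy+y^2-64yz,\qquad \Lambda=x+4z.$$
The quartic $K$ is parametrised by $(t^2:t^4:1+t)$. It has an $A_4$-point at $(0:0:1)$ and an $A_2$-point at $(0:1:0)$. On it,
$$Q=t^4(t+2)^3(t-6),\qquad\Lambda=(t+2)^2.$$
Let $B$ be the union of $K$, $Q$, $\Lambda$ and a general line through $(0:1:0)$.

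At $(0:0:1)$ the leading form is proportional to $(y-x^2)^2(4y-x^2)$. At the point $t=-2$ there are three smooth tangent branches, of which exactly $K$ and $Q$ osculate. At $(0:1:0)$ the $A_2$-point and two transversal lines form a quadruple point whose strict transform is smooth. All other singularities are nodes. Hence $B$ is mild with symbol $\bar1^2\bar2$, and $\Lambda$ is its only special line. ∎
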